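\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\title[Uniform spacetime bounds for the exponential NLS]{The sharp energy threshold for uniform spacetime bounds for the two dimensional NLS with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the energies at which solutions to
\[iu_t+\Delta u=u(e^{4\pi|u|^2}-1)\]
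on $\R^2$ obey an $H^1$-level Strichartz bound depending only on mass and energy. For energy $H\le1$, with no symmetry assumption, we bound $\|u\|_{L^4_{t,x}}$ and the admissible norms $\|\nabla u\|_{L^q_tL^r_x}$ with $q$ large in terms of the mass alone. We also show that the $L^4_tH^{1,4}_x$ bound of Azzam grows at most polynomially in $(1-H)^{-1}$. The threshold is sharp: there are smooth solutions with mass tending to $0$ and energy tending to $1$ along which every admissible norm of $\nabla u$ with $q<\infty$ diverges.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{PDE}
iu_t+\Delta u=u(e^{4\pi|u|^2}-1),\qquad u(0)=u_0\in H^1_x(\R^2).
\end{equation}
A \emph{solution} on an interval $I$ is a function $u\in C(I;H^1_x)$ obeying the Duhamel formula. We ask to what extent the spacetime norms of a solution are controlled by its conserved mass and energy,
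\[
M(u)=\int_{\R^2}|u|^2\,dx,\qquad
H(u)=\int_{\R^2}|\nabla u|^2+\tfrac1{4\pi}\big(e^{4\pi|u|^2}-1-4\pi|u|^2\big)\,dx.
\]
Following Colliander--Ibrahim--Majdoub--Masmoudi, the cases $H<1$, $H=1$ and $H>1$ are called energy-subcritical, critical and supercritical. The value $1$ comes from the Moser--Trudinger inequality.

\begin{theorem}[\cite{CIMM}]\label{GWP}
If $H(u_0)\le1$, then \eqref{PDE} has a unique solution on $\R$. It conserves $M$ and $H$, and the nonlinearity belongs to $L^1_{\rm loc}(\R;H^1_x)$.
\end{theorem}

\subsection{Critical NLS of Power Type}
For the defocusing energy-critical NLS in dimensions $d\ge3$, the critical Strichartz norms are bounded by a function of the energy, however large the energy is \cite{Bo,CKSTT,RV,Vi}. The same holds for the mass-critical equation
\begin{equation}\label{cubic}
iv_t+\Delta v=|v|^2v\qquad\text{on }\R\times\R^2,
\end{equation}
with mass in place of energy.

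\begin{theorem}[Dodson \cite{Do}]\label{Dodson}
If $\|v(0)\|_{L^2_x}^2\le m$, then the solution to \eqref{cubic} is global and $\|v\|_{L^4_{t,x}(\R\times\R^2)}\le L(m)<\infty$.
\end{theorem}

\subsection{Exponential NLS in $\R^2$}
With the cubic term removed from the nonlinearity, scattering for $H<1$ was proved by Ibrahim--Majdoub--Masmoudi--Nakanishi \cite{IMMN}. For the same equation, Bahouri--Ibrahim--Perelman \cite{BIP} showed that each radial solution with $H=1$ lies in $L^4_tH^{1,4}_x$ and scatters. See also \cite{Ba} on the linearization of sequences of solutions.

For the full equation \eqref{PDE}, Azzam \cite{Az} proved that solutions with $H<1$ scatter and satisfy
\begin{equation}\label{Azzam}
\int_\R\int_{\R^2}|u|^4+|\nabla u|^4\,dx\,dt\le C(M,H).
\end{equation}
Subcritical scattering is also treated, in a different normalization, by Wang \cite{Wa}. The proof of \eqref{Azzam} gives no control of the constant as $H\to1$, because the underlying Moser--Trudinger--Strichartz inequality fails at its endpoint.

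In the supercritical case, \cite{CIMM} exhibits instability of the flow along data whose energies are unbounded. This does not decide whether \eqref{Azzam} extends beyond $H=1$, as the power-type theory might suggest.

\subsection{Main Results}
A pair $(q,r)$ is \emph{admissible} if $\frac1q+\frac1r=\frac12$ and $2\le r<\infty$. Our first result gives bounds that are uniform up to and including the critical energy.

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ with the following property. Let $u$ be the global solution to \eqref{PDE} with $M(u_0)\le m$ and $H(u_0)\le1$. Then for every admissible $(q,r)$ with $q\ge\kappa$,
\begin{equation}\label{uniform}
\|u\|_{L^4_{t,x}}+\|\nabla u\|_{L^q_tL^r_x}
+\big\|[\log(2-\Delta)]^{-\kappa}\nabla u\big\|_{L^4_{t,x}}\le C(m),
\end{equation}
where all norms are over $\R\times\R^2$. Moreover, $\nabla u\in L^4_{t,x}$ and $u$ scatters in $H^1_x$ in both time directions. If $H(u_0)<1$, then
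\begin{equation}\label{poly}
\int_\R\int_{\R^2}|u|^4+|\nabla u|^4\,dx\,dt\le C(m)+C\,(1-H(u_0))^{-\kappa}.
\end{equation}
\end{theorem}

Our second result shows that no bound of this kind holds up to any energy larger than $1$, even for small mass and short times.

\begin{theorem}\label{sharp}
There are solutions $u_n\in C([0,t_n];H^2_x)$ to \eqref{PDE}, with Schwartz initial data, such that $t_n\to0$, $M(u_n)\to0$, $H(u_n)\to1$, and
\[
\|\nabla u_n\|_{L^q_tL^r_x([0,t_n]\times\R^2)}\to\infty
\]
for every admissible $(q,r)$ with $q<\infty$.
\end{theorem}

\begin{corollary}
For $m,E>0$ and $(q,r)$ admissible, let $\Lambda_q(m,E)$ be the supremum of $\|\nabla u\|_{L^q_tL^r_x(I\times\R^2)}$ over all solutions $u\in C(I;H^2_x)$ with $M(u)\le m$ and $H(u)\le E$. If $\kappa\le q<\infty$, then
\[\Lambda_q(m,E)<\infty\quad\Longleftrightarrow\quad E\le1.\]
Also, $\Lambda_4(m,E)$ is finite for $E<1$ and infinite for $E>1$.
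\end{corollary}

We do not know whether $\Lambda_4(m,1)$ is finite, that is, whether the logarithm in \eqref{uniform} can be removed. Our proof bounds $\|\nabla u\|_{L^4_{t,x}}$ by $C(m)$ outside one short time interval. Note also that Theorem \ref{sharp} concerns uniformity only. It makes no claim about global existence or scattering for an individual supercritical solution.

To prove Theorem \ref{main}, we split the set where $|u|$ is large into a small part and a set of \emph{peaks}. The small part is perturbative, once the Strichartz exponent is chosen according to the size of $|u|$, in the spirit of Yudovich \cite{Yu}. At a peak, $u(t)$ is quantitatively close to a Moser function. Qualitative statements of this type come from \cite{BMM} and are central to \cite{BIP}. The Fourier form of the Moser function that we use appears in \cite{IMMN,BIP,Az}.

The main new step is to show that all high peaks occur in a single short time interval. At a peak, the dispersion and the defocusing nonlinearity rotate the high Fourier modes in the same direction. This forces peaks to be sparse in time. The dispersive estimate then forbids a second concentration, much as in Bourgain's argument \cite{Bo}. Away from this interval we perturb from \eqref{cubic}, following \cite{TVZ1,Az}.

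To prove Theorem \ref{sharp}, we send a fast wave packet across the plateau of a Moser function. Perturbations of Moser functions were already used in \cite{CIMM}. On the plateau, a perturbation of negligible energy changes the linearized potential by a factor of order one. We use this to build a waveguide that prevents the packet from dispersing transversally. The approximation is justified in the Wiener algebra, as in \cite{JMR,CDS}.

\section{Preliminaries}

From now on we replace $u$ by $\sqrt{4\pi}\,u$, and adjust $m$ accordingly. The equation and the energy become
\begin{equation}\label{NLS}
iu_t+\Delta u=F(u):=u(e^{|u|^2}-1),\qquad
H=\frac1{4\pi}\int|\nabla u|^2+G(u)\,dx,
\end{equation}
where $G(u)=e^{|u|^2}-1-|u|^2$. Until Section \ref{super}, the constants implicit in $\lesssim$ and $O(\cdot)$ are absolute. We write $\|\cdot\|_p$ for the norm of $L^p_x$, and $\hat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f\,dx$.

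\subsection{Strichartz Estimates}
We need to track constants near the forbidden endpoint. For an interval $I$ and $t_*\in I$, set
\[
\|f\|_{X(I)}=\sup_{(q,r)\text{ admissible}}r^{-1}\|f\|_{L^q_tL^r_x(I\times\R^2)},
\qquad \cD f(t)=\int_{t_*}^te^{i(t-t')\Delta}f(t')\,dt'.
\]

\begin{lemma}\label{Str}
For $(q,r)$ admissible and $1\le p<\infty$,
\begin{gather*}
\|e^{it\Delta}\phi\|_X\lesssim\|\phi\|_2,\qquad
\|\cD f\|_X\lesssim r\|f\|_{L^{q'}_tL^{r'}_x},\\
\|\cD(Vf)\|_X\lesssim p^2\|V\|_{L^p_tL^{p'}_x}\|f\|_X .
\end{gather*}
\end{lemma}

\begin{proof}
Convolution with $|t|^{-(1-2/r)}$ maps $L^{q'}(\R)$ to $L^q(\R)$ with norm $O(r)$; see \cite[Theorem 4.3]{LL}. By the dispersive estimate, $\cD:L^{q'}_tL^{r'}_x\to L^q_tL^r_x$ has norm $O(r)$. The $TT^*$ argument gives the homogeneous estimate and its dual with constant $O(\sqrt r)$. By interpolation with $L^\infty_tL^2_x$ and duality, $\cD:L^{q'}_tL^{r'}_x\to L^{\tilde q}_tL^{\tilde r}_x$ has norm $O(\max\{r,\tilde r\})$ for any two admissible pairs. This proves the first two bounds. The third follows from the second with $r=2p$ and H\"older's inequality.
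\end{proof}

If $H(u)\le1$, Theorem \ref{GWP} and Lemma \ref{Str} show that $u,\nabla u\in X(I)$ for every compact $I$.

\subsection{Pointwise Estimates}
With $\cV(u)=|u|^2e^{|u|^2}$, we have
\begin{equation}\label{ptw}
|\nabla F(u)|\lesssim\cV(u)|\nabla u|,\qquad
\big|F(u)-|u|^2u\big|\le\min\{1,|u|^2\}\,\cV(u)|u|.
\end{equation}
Also $|F(u)|\lesssim|u|^2$ for $|u|\le1$, and $|F(u)|\lesssim|u|G(u)$ for $|u|\ge1$.

\subsection{Morawetz Estimates}
The following estimate is due to Colliander--Grillakis--Tzirakis and to Planchon--Vega. It was applied to exponential nonlinearities in \cite{IMMN,Az}.

\begin{lemma}[\cite{CGT,PV}]\label{Mor}
The solutions of Theorem \ref{GWP} satisfy
\[\|u\|_{L^4_tL^8_x(\R\times\R^2)}\lesssim\|u\|_{L^\infty_tL^2_x}^{3/4}\|\nabla u\|_{L^\infty_tL^2_x}^{1/4}.\]
\end{lemma}

\section{The Structure of Peaks}\label{peaks}

In Sections \ref{peaks}--\ref{pert}, $u$ is a global solution to \eqref{NLS} with $\|u\|_2^2\le m$ and $H\le1$. We fix a Borel representative that represents $u(t)$ for every $t$. In Section \ref{return} we will choose a small absolute constant $\eta$, and then a large absolute constant $K$. The integer $j_0$ is always taken sufficiently large in terms of $\eta$, $K$ and $m$.

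It is convenient to measure frequency logarithmically. Put
\[
\sigma=\log|\xi|^2,\qquad d\nu=\frac{d\xi}{\pi|\xi|^2},\qquad g(t,\xi)=\tfrac12|\xi|^2\hat u(t,\xi),
\]
and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\nu)$. Then $\nu(\{a<\sigma\le b\})=b-a$, and
\begin{equation}\label{geq}
u=\int e^{ix\cdot\xi}g\,d\nu,\qquad
\|g\|^2=\tfrac1{4\pi}\|\nabla u\|_2^2\le1,\qquad
ig_t=|\xi|^2\big(g+\tfrac12\widehat{F(u)}\big).
\end{equation}
Let $P_{\le\lambda}$ and $P_{>\lambda}$ be the sharp Fourier projections to $\{\sigma\le\lambda\}$ and $\{\sigma>\lambda\}$.

The \emph{height} of a point $z=(t,x)$ is the integer $j=\lfloor|u(z)|^2\rfloor$. A point of height $j\ge j_0$ is a \emph{peak} if
\[|u(z)-P_{\le j+6\log j}\,u(z)|\le j^{-1/2}.\]
For $j\ge j_0$, let $E_j$ be the set of points of height $j$ that are not peaks. Let $E_j(t)$ be its time slices, and put $V_j=\cV(u)1_{E_j}$.

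\begin{lemma}\label{small}
For $j\ge j_0$,
\[
|E_j(t)|\lesssim j^{-5}e^{-j},\qquad \int_\R|E_j(t)|^{1/2}dt\le e^j,\qquad
\|V_j\|_{L^j_tL^{j'}_x(\R\times\R^2)}\lesssim j^{-4}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|P_{>\lambda}u\|_2^2\le4\pi e^{-\lambda}$ and Chebyshev's inequality. The second follows from $|E_j(t)|\le\|u(t)\|_8^8$ and Lemma \ref{Mor}, since $j_0$ is large. Together they give
\[
\Big(\int|E_j(t)|^{j-1}dt\Big)^{1/j}\lesssim(j^{-5}e^{-j})^{1-\frac3{2j}}\lesssim j^{-5}e^{-j}.
\]
The left side is $\|1_{E_j}\|_{L^j_tL^{j'}_x}$, and $V_j\lesssim je^j1_{E_j}$.
\end{proof}

To a peak $z=(t,x)$ of height $h$ we associate
\[
\omega_z=\frac{u(z)}{|u(z)|},\qquad \be_z(\xi)=\omega_ze^{-ix\cdot\xi},\qquad
\phi_z=h^{-1/2}\be_z1_{\{0<\sigma\le h\}}.
\]
The unit vector $\phi_z$ represents a Moser function centered at $x$.

\begin{lemma}\label{profile}
If $z=(t,x)$ is a peak of height $h$, then
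\begin{equation}\label{prof}
\|g(t)-\phi_z\|^2+\big(1-\|g(t)\|^2\big)\lesssim\frac{\log h}h,
\qquad (1-H)+\int G(u(t))\,dx\lesssim\frac{\log h}h.
\end{equation}
Moreover, $\|F(u(t))\|_1\lesssim\sqrt{j_0}$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Let $S=\{-2\log h<\sigma\le h+6\log h\}$, so that $\nu(S)=h+8\log h$. By Cauchy--Schwarz, $|P_{\le-2\log h}u|\le\sqrt m/h\le h^{-1/2}$. Hence the definition of a peak gives
$\Re\langle g(t),\be_z1_S\rangle\ge\sqrt h-2/\sqrt h$. Expanding the square,
\[
\|g(t)-h^{-1/2}\be_z1_S\|^2+\big(1-\|g(t)\|^2\big)\le\frac{8\log h+4}h.
\]
As $\|h^{-1/2}\be_z1_S-\phi_z\|^2=8\log h/h$, the first bound follows. The second follows from $1-\|g\|^2=(1-H)+\frac1{4\pi}\int G(u)$.

In particular, $|u(z)|\int G(u(t))\,dx\lesssim1$ at every peak $z=(t,x)$. Thus the peaks contribute $O(1)$ to $\|F(u(t))\|_1$. So do the sets $E_j(t)$, by Lemma \ref{small}. The points of height less than $j_0$ contribute $O(m+\sqrt{j_0})$.
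\end{proof}

Over a short time the low frequencies barely move. This lets us compare nearby peaks.

\begin{lemma}\label{compare}
There is an absolute constant $K_0$ with the following property. Let $z=(t,x)$ be a peak of height $h$, let $K_0\log h\le s\le\sqrt h$, and let $|t'-t|\le e^{s-h}$. Then
\begin{equation}\label{hi}
\|g(t')1_{\{\sigma>h-2s\}}\|^2\lesssim s/h.
\end{equation}
If $z'=(t',x')$ is a peak of height $h'$, then
\[|h'-h|\le s/4\qquad\text{and}\qquad|\Im(\omega_{z'}\overline{\omega_z})|\lesssim\sqrt{s/h}.\]
\end{lemma}

\begin{proof}
Put $\lambda=h-2s$, $\delta=\sqrt{\log h/h}$ and $a(\tau)=\|g(\tau)1_{\{\sigma>\lambda\}}\|$. By \eqref{prof}, $a(t)=\sqrt{2s/h}+O(\delta)$. By \eqref{geq} and the $L^1_x$ bound in Lemma \ref{profile},
\[\|(g(t')-g(t))1_{\{\sigma\le\lambda\}}\|\lesssim|t'-t|e^\lambda\sqrt h\le1/h.\]
Consequently,
\begin{equation}\label{balance}
a(t')^2+\big(1-\|g(t')\|^2\big)=1-\|g(t')1_{\{\sigma\le\lambda\}}\|^2=a(t)^2+O(\delta^2).
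\end{equation}
This proves \eqref{hi}, and also $\|g(t')-g(t)\|\lesssim\sqrt{s/h}$.

Now let $z'$ be a peak. Since $j_0$ is large, \eqref{prof} gives $\|\phi_{z'}-\phi_z\|\le\frac12$. As $|\langle\phi_{z'},\phi_z\rangle|^2\le\min\{h/h',h'/h\}$, we get $h/2\le h'\le2h$. Using \eqref{prof} again,
$\langle\phi_{z'},\phi_z\rangle=1+O(\sqrt{s/h})$.
By the symmetry $\xi\mapsto-\xi$, this inner product is a real multiple of $\omega_{z'}\overline{\omega_z}$. This proves the claim about phases.

Finally, \eqref{balance} and \eqref{prof} give $a(t')=a(t)+O(\delta)$, and hence
\[\sqrt{(1-\lambda/h')_+}=\sqrt{1-\lambda/h}+O(\delta),\qquad\text{where }1-\lambda/h=2s/h.\]
If $K_0$ is large, the right side is positive. Squaring yields $|h'-h|\lesssim\sqrt{s\log h}$, and so $|h'-h|\le s/4$ for large $K_0$.
\end{proof}

\section{Peaks Do Not Return}\label{return}

In this section we fix a peak $z_0=(t_0,x_0)$ of height $h\ge20j_0$. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac1{10}]$ and to $0$ on $[\frac15,\infty)$. Write
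\[F(u)=F_{\rm lo}+F_{\rm pk}+F_{\rm err},\qquad F_{\rm lo}=\vartheta(|u|^2/h)F(u),\]
where $F_{\rm pk}$ is the restriction of $F(u)-F_{\rm lo}$ to the set of peaks. Both $F_{\rm pk}$ and $F_{\rm err}$ vanish at points of height less than $h/20$. We have
\begin{equation}\label{pieces}
\|\nabla F_{\rm lo}(t)\|_1\lesssim e^{h/5}\|u(t)\|_4^2,\qquad
\|F_{\rm err}(t)\|_1\lesssim\sum_{j\ge h/20}\sqrt j\,e^j|E_j(t)|\lesssim h^{-7/2}.
\end{equation}
Define
\[d\mu=\frac{\sqrt h}{4\pi}|F_{\rm pk}|\,dx\,dt,\]
and abbreviate $\mu(I\times\R^2)$ to $\mu(I)$. By Lemma \ref{profile}, $\mu(I)\lesssim h|I|$. The next lemma replaces the factor $h$ by a small constant.

\begin{lemma}[Peaks are sparse]\label{sparse}
Let $\eta>0$ be sufficiently small, and let $K\ge K_0$ be sufficiently large in terms of $\eta$. If $I\ni t_0$ is an interval with $h^Ke^{-h}\le|I|\le h^{2K}e^{-h}$, then
\[\mu(I)\lesssim\eta|I|.\]
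The implicit constant does not depend on $\eta$ or $K$.
\end{lemma}

\begin{proof}
Write $|I|=e^{s-h}$ and $\bg=\sqrt h\,g$. Since the equation is defocusing, $F_{\rm pk}(z)=\omega_z|F_{\rm pk}(z)|$. Thus \eqref{geq} reads
\begin{equation}\label{rot}
i\big(\bg(t_2)-\bg(t_1)\big)=|\xi|^2\Big(\int_{t_1}^{t_2}(\bg+R)\,dt+\int_{[t_1,t_2]\times\R^2}\be_z\,d\mu(z)\Big),
\end{equation}
where $R=\frac{\sqrt h}2(\hat F_{\rm lo}+\hat F_{\rm err})$. By \eqref{pieces}, $|R|\le\frac1{10}$ on $\{\sigma\ge3h/4\}$.

\emph{Step 1: choice of a frequency.} Consider the integers $k\in[h-s,h-s/2]$. There are at least $s/3$ of them. Let $\|\cdot\|_{(k)}$ and $\langle\cdot,\cdot\rangle_{(k)}$ refer to $L^2(\nu)$ on the annulus $\{k<\sigma\le k+1\}$, which has measure $1$. For any peak $z=(t,x)$ with $t\in I$, Lemmas \ref{profile} and \ref{compare} give
\[\sum_k\|\bg(t)-\be_z\|_{(k)}^2\lesssim\log h+s^3/h^2\lesssim\log h.\]
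Let $B_k$ be the set of such peaks with $\|\bg(t)-\be_z\|_{(k)}>\eta$. Then $\sum_k\mu(B_k)\lesssim\eta^{-2}\mu(I)\log h$. Since $s\ge K\log h$, taking $K\gg\eta^{-3}$ allows us to fix $k$ with
\begin{equation}\label{bad}
\mu(B_k)\le\eta\,\mu(I).
\end{equation}
Call the peaks in $(I\times\R^2)\setminus B_k$ \emph{good}.

\emph{Step 2: short intervals.} Let $I'\subset I$ be an interval with $e^k(|I'|+\mu(I'))\le\frac1{100}$. Let $\mu_{\rm g}(I')$ and $\mu_{\rm b}(I')$ be the contributions to $\mu(I')$ of the good peaks and of $B_k$. We claim that
\begin{equation}\label{short}
e^k\mu_{\rm g}(I')\lesssim\eta+e^k\mu_{\rm b}(I').
\end{equation}
We may assume there are good peaks $z_1,z_2$ at times $t_1<t_2$ in $I'$, since otherwise $\mu_{\rm g}(I')=0$. Put $\be=\be_{z_1}$. By \eqref{rot},
\[\sup_{t\in I'}\|\bg(t)-\bg(t_1)\|_{(k)}\le\tfrac3{100}\Big(1+\sup_{t\in I'}\|\bg(t)\|_{(k)}\Big).\]
As $\|\bg(t_1)\|_{(k)}\le1+\eta$ and $\eta\le\frac1{10}$, the left side is at most $\frac1{10}$.

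Hence $\|f-\be\|_{(k)}\le\frac3{10}$ whenever $f=\bg(t)+R(t)$ with $t\in I'$, or $f=\be_z$ with $z\in I'\times\R^2$ good. For all such $f$,
\[\Re\langle|\xi|^2f,\be\rangle_{(k)}\ge e^k-\tfrac3{10}e^{k+1}\ge e^k/6.\]
Pairing \eqref{rot} with $\be$, we obtain
\begin{align*}
\tfrac16e^k\mu_{\rm g}([t_1,t_2])-3e^k\mu_{\rm b}(I')
&\le|\Im\langle\bg(t_2)-\bg(t_1),\be\rangle_{(k)}|\\
&\le2\eta+|\Im\langle\be_{z_2},\be_{z_1}\rangle_{(k)}|.
\end{align*}
The last inner product is $\omega_{z_2}\overline{\omega_{z_1}}$ times a number in $[-1,1]$. Comparing both peaks with $z_0$ by Lemma \ref{compare}, its imaginary part is $O(\sqrt{s/h})$, which is at most $\eta$. Letting $t_1$ and $t_2$ approach the infimum and supremum of the times of good peaks in $I'$ proves \eqref{short}.

\emph{Step 3: summation.} Since $e^k|I|\ge1$, we can partition $I$ into $O(e^k(|I|+\mu(I)))$ intervals as in Step 2. Summing \eqref{short} and using \eqref{bad} gives $\mu(I)\lesssim\eta(|I|+\mu(I))$. For small $\eta$ the lemma follows.
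\end{proof}

\begin{proposition}\label{noreturn}
There is an absolute constant $K\ge\max\{K_0,2\}$ such that every peak $(t,x)$ of height at least $h/20$ satisfies $|t-t_0|\le h^{2K}e^{-h}$.
\end{proposition}

\begin{proof}
Set $s=K\log h$, $\alpha=e^{s-h}$ and $\beta=e^{2s-h}$. Suppose the claim fails. By time reversal, we may assume there is a peak $z_1=(t_1,x_1)$ of height $h_1\ge h/20$ with $t_1\le t_0-\beta$. Taking $t_1$ close enough to the supremum of all such times, we arrange that $\mu([t_1,t_0-\beta])\le\alpha$. Lemma \ref{sparse}, applied to $[t_0-\tau,t_0]$ for $\alpha\le\tau\le\beta$, then gives
\begin{equation}\label{logmu}
\int_{[t_1,t_0]\times\R^2}\frac{d\mu}{\alpha+t_0-t}\lesssim1+\eta s.
\end{equation}
Consider the multiplier $\Pi(\xi)=e^{-\alpha|\xi|^2}-e^{-\beta|\xi|^2}$. It satisfies $0\le\Pi\le1$ and $\int\Pi\,d\nu=s$, so $\|\Pi\|\le\sqrt s$. The region outside $\{0<\sigma\le h\}$ contributes $O(1)$ to this integral. By \eqref{prof},
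\begin{equation}\label{lower}
\sqrt h\,|\Pi(D)u(z_0)|\ge s-O(\sqrt{s\log h}).
\end{equation}
We now bound the same quantity from above using the Duhamel formula on $[t_1,t_0]$.

\emph{The linear term.} Let $\tau_1=t_0-t_1\ge\beta$. We must estimate
\[\sqrt h\int\Pi\,e^{ix_0\cdot\xi-i\tau_1|\xi|^2}g(t_1)\,d\nu.\]
Replacing $g(t_1)$ by $\phi_{z_1}$ costs $O(\sqrt{s\log h})$. Replacing the cutoff $1_{\{0<\sigma\le h_1\}}$ by $\exp(-e^{-h_1}|\xi|^2)$ costs $O(1)$. Since $\Pi=|\xi|^2\int_\alpha^\beta e^{-b|\xi|^2}db$, what remains is a superposition of Gaussian integrals, of size
\[\lesssim\int_\alpha^\beta\frac{db}{|b+e^{-h_1}+i\tau_1|}\le1.\]

\emph{The nonlinear terms.} From $\Pi(D)e^{i\tau\Delta}=e^{(\alpha+i\tau)\Delta}(1-e^{(\beta-\alpha)\Delta})$ we get, for $\tau\ge0$,
\[\|\Pi(D)e^{i\tau\Delta}f\|_\infty\lesssim\frac{\min\{\|f\|_1,\sqrt\beta\,\|\nabla f\|_1\}}{\alpha+\tau}.\]
By \eqref{logmu}, the contribution of $F_{\rm pk}$ is $O(1+\eta s)$.

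The function $t\mapsto\|u(t)\|_4^2$ has norm at most $C(m)$ in $L^\infty_t\cap L^3_t$. This follows from Sobolev embedding, the inequality $\|u\|_4^2\le\|u\|_2^{2/3}\|u\|_8^{4/3}$, and Lemma \ref{Mor}. By \eqref{pieces}, the contribution of $F_{\rm lo}$ is therefore at most $C(m)h^{3/2}\sqrt\beta\,e^{h/5}\le1$.

For $j\ge h/20$, we split the next integral at $\tau=e^{3j}$ and use Lemma \ref{small}:
\[
\int_0^\infty\frac{|E_j(t_0-\tau)|}{\alpha+\tau}\,d\tau
\lesssim j^{-5}e^{-j}\log(1+e^{3j}/\alpha)+e^{-2j}\lesssim j^{-4}e^{-j}.
\]
Hence $F_{\rm err}$ contributes $O(\sqrt h\sum_{j\ge h/20}j^{-7/2})=O(1)$.

Comparing with \eqref{lower}, we find $s\lesssim\sqrt{s\log h}+\eta s=(K^{-1/2}+\eta)s$. The implicit constant is independent of $\eta$ and $K$. Choosing $\eta$ small and then $K$ large gives a contradiction.
\end{proof}

\section{Perturbation Theory}\label{pert}

\subsection{Stability Theory}
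Where there are no high peaks, we compare $u$ with a solution to \eqref{cubic}.

\begin{lemma}[{\cite[Lemma 3.1]{TVZ2}}]\label{stab}
For all $L,\ep>0$ there is $\delta>0$ with the following property. Suppose that $\tilde v\in C(I;L^2_x)$ satisfies, on $I\times\R^2$,
\[\|\tilde v\|_{L^4_{t,x}}\le L,\qquad\big\|i\tilde v_t+\Delta\tilde v-|\tilde v|^2\tilde v\big\|_{L^{4/3}_{t,x}}\le\delta.\]
Then the solution $v$ to \eqref{cubic} that agrees with $\tilde v$ at a given time in $I$ satisfies $\|v-\tilde v\|_{L^4_{t,x}(I\times\R^2)}\le\ep$.
\end{lemma}

\begin{proposition}\label{away}
There is $j_1=j_1(m)\ge20j_0$ such that, if $I$ is an interval and $I\times\R^2$ contains no peak of height at least $j_1$, then
\[\|u\|_{X(I)}+\|\nabla u\|_{X(I)}\le C(m).\]
\end{proposition}

\begin{proof}
We may assume that $I$ is compact. Put $V=\sum_{j\ge j_1}V_j$. By Lemmas \ref{Str} and \ref{small}, on any interval,
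\begin{equation}\label{Vsmall}
|f_1|\le V|f_2|\quad\Longrightarrow\quad\|\cD f_1\|_X\lesssim\sum_{j\ge j_1}j^{-2}\|f_2\|_X\lesssim j_1^{-1}\|f_2\|_X.
\end{equation}
On $I\times\R^2$, \eqref{ptw} gives
\begin{equation}\label{split}
\big|F(u)-|u|^2u\big|\le(e^{j_1}|u|^4+V)|u|,\qquad
|\nabla F(u)|\lesssim(e^{j_1}|u|^2+V)|\nabla u|.
\end{equation}
Let $\ep=\ep(m)$ be small and take $j_1\ge1/\ep$. By Lemma \ref{Mor} and Sobolev embedding, $\|u\|_{L^8_{t,x}}\le C(m)$. So $I$ splits into $C(m)$ intervals on which $e^{j_1}\|u\|_{L^8_{t,x}}^4\le\ep$.

Let $[a,b]$ be one of them, and let $\mathcal R=-i\cD(F(u)-|u|^2u)$ with $t_*=a$. Let $L=L(m)$ be as in Theorem \ref{Dodson}, and suppose that $\|u\|_{L^4_{t,x}}\le L+2$ on some $[a,b']\subset[a,b]$. On this interval,
\[\|\mathcal R\|_X\lesssim\ep\|u\|_X,\qquad\|u\|_X\lesssim\sqrt m+(L+2)^3+\ep\|u\|_X.\]
Hence $\|\mathcal R\|_X\le C_1\ep$, where $C_1$ depends only on $m$ and not on $j_1$.

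The function $\tilde v=u-\mathcal R$ equals $u$ at time $a$ and solves $i\tilde v_t+\Delta\tilde v=|u|^2u$. It therefore solves \eqref{cubic} with an error of size $O(C_1\ep(L+3)^2)$ in $L^{4/3}_{t,x}$. For $\ep$ small, Lemma \ref{stab} gives $\|u\|_{L^4_{t,x}}\le L+1$ on $[a,b']$. By continuity this holds on $[a,b]$. Summing, $u$ is bounded by $C(m)$ in $X(I)$.

Now split $I$ into $C(m)$ intervals on which $e^{j_1}\|u\|_{L^4_{t,x}}^2\le\ep$. On each one, \eqref{Vsmall}, \eqref{split} and the energy bound give $\|\nabla u\|_X\lesssim1+\ep\|\nabla u\|_X$. Summing once more completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If there is no peak of height at least $j_1$, then \eqref{uniform} and \eqref{poly} follow from Proposition \ref{away} with $I=\R$. Here and below we use that $[\log(2-\Delta)]^{-\kappa}$ is bounded on $L^4_x$, by Mikhlin's theorem.

Otherwise, among the peaks of height at least $j_1$, choose one of least height $h$. Let $t_0$ be its time, and set
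\[s=2K\log h,\qquad\lambda=h-2s,\qquad J=[t_0-e^{s-h},t_0+e^{s-h}].\]
By Proposition \ref{noreturn}, all peaks of height at least $j_1$ lie in $J\times\R^2$. Proposition \ref{away} therefore applies to both components of $\R\setminus J$. It remains to estimate $u$ on $J$. Sobolev embedding gives $\|u\|_{L^4_{t,x}(J\times\R^2)}\le C(m)$.

By Lemma \ref{compare}, the peaks in $J\times\R^2$ have height at most $h+s/4$. Hence $\cV(u)\lesssim h^Ke^h+V$ there. Split $J$ into $O(h^{3K})$ intervals of length at most $ch^{-K}e^{-h}$, with $c$ a small absolute constant. On each one, Lemma \ref{Str} with $p=1$, \eqref{Vsmall} and the energy bound give $\|\nabla u\|_X\lesssim1$. Thus
\begin{equation}\label{onJ}
\int_J\int_{\R^2}|\nabla u|^4\,dx\,dt\lesssim h^{3K}.
\end{equation}
In particular $\nabla u\in L^4_{t,x}(\R\times\R^2)$. Set $\kappa=6K+5$. By \eqref{prof}, $h\lesssim(1-H)^{-2}$ when $H<1$, so \eqref{onJ} proves \eqref{poly}.

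To prove \eqref{uniform} on $J$, we split $u$ in frequency. For every admissible $(q,r)$, the Hausdorff--Young and H\"older inequalities give
\[\|\nabla P_{\le\lambda}u\|_{L^q_tL^r_x(J\times\R^2)}\lesssim(|J|e^\lambda)^{1/q}\lesssim1.\]
Hence \eqref{onJ} also holds for $P_{>\lambda}u$. Interpolating it with \eqref{hi}, we obtain for $q=\kappa$
\[\|\nabla P_{>\lambda}u\|_{L^q_tL^r_x(J\times\R^2)}^q\lesssim h^{3K}(s/h)^{(q-4)/2}\lesssim1.\]
Larger $q$ follow by interpolation with the energy bound. Finally, on functions with Fourier support in $\{\sigma>\lambda\}$, Mikhlin's theorem shows that $[\log(2-\Delta)]^{-\kappa}$ has norm $O(h^{-\kappa})$ on $L^4_x$. Together with \eqref{onJ}, this bounds the last term in \eqref{uniform}.

\subsection{Scattering}
Let $I=[t_1,t_2]$ lie to the right of $J$, or be arbitrary if there are no peaks of height at least $j_1$. By \eqref{split}, Lemma \ref{Str} and Proposition \ref{away},
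\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1_x}
\le C(m)\Big(\|u\|_{L^4_{t,x}}^2+\sum_{j\ge j_1}j^2\|V_j\|_{L^j_tL^{j'}_x}\Big),
\]
with norms on the right taken over $I\times\R^2$. The right side tends to $0$ as $t_1\to\infty$, by Lemma \ref{small} and dominated convergence. Hence $e^{-it\Delta}u(t)$ converges in $H^1_x$ as $t\to\infty$. The same argument applies as $t\to-\infty$. This completes the proof of Theorem \ref{main}. \qed

\section{The Energy-Supercritical Case}\label{super}

In this section we prove Theorem \ref{sharp}, still in the normalization \eqref{NLS}. The notation is independent of Sections \ref{peaks}--\ref{pert}. We fix $T\ge2$ and $0<\ep<1$, and let $A\to\infty$. Implicit constants may depend on $T$ and $\ep$, but not on $A$. Set
\[
N=A^{5/4},\qquad B=A^{1/2},\qquad\delta=\ep A/N,\qquad L=A^2/2,\qquad\ell^{-2}=2A^2e^{A^2}.
\]
We use the variables $(s,y)=(t/\ell^2,x/\ell)$ and $Y=(y_1/N,y_2/B)$. The admissible norms of $\nabla u$ are the same in $(t,x)$ and in $(s,y)$.

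Let $W$ be the Banach algebra of functions $\int e^{iy\cdot\xi}d\mathfrak m(\xi)$, normed by the total variation of the complex measure $\mathfrak m$. Conjugation, modulation, invertible affine changes of variable and $e^{is\Delta}$ are isometries of $W$. Moreover, $\|f\|_\infty\le\|f\|_W\lesssim\|f\|_{H^2}$. We write $O_W$ and $o_W$ for errors measured in $W$, uniformly for $s\in[0,T]$.

\subsection{A Moser Function with a Thin Plateau}
The plateau must be long enough to contain the path of the wave packet, but thin enough to carry little potential energy. Let $R=2T+2$. Let $\theta$ be smooth, radial and radially nonincreasing, with $\theta=1$ on $\{|y|\le R\}$ and $\theta=0$ on $\{|y|\ge2R\}$. With $\rho_0=\log(N/B)$, define
\begin{gather*}
\chi(y)=\frac1L\int_0^{\rho_0}\theta(e^{-\rho}Y)\,d\rho+\frac1L\int_{\rho_0}^L\theta(e^{-\rho}y/N)\,d\rho,\\
\gamma=L(1-\chi),\qquad\Gamma=e^{A^2(\chi^2-1)}=e^{-4\gamma+2\gamma^2/L}.
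\end{gather*}
Then $0\le\chi\le1$, and $\chi=\Gamma=1$ for $|Y|\le R$. The support of $\chi$ lies in $\Omega=\{|y|\le2RNe^L\}$.

\begin{lemma}\label{plateau}
Each derivative of $\Gamma$ with respect to $Y$ is bounded uniformly in $A$, and
\[
\|\chi\|_W+\|\Gamma\|_W+\|\gamma\Gamma\|_W\lesssim1,\qquad
\|\Delta_y\gamma\|_W+\|\Delta_y\Gamma\|_W\lesssim A^{-1}.
\]
Also $\|\nabla(A\chi)\|_2^2\le4\pi+o(1)$. Finally, suppose that $u_0=A\chi+w_0/(2A)$, where $\|w_0\|_\infty\lesssim1$ and $\int|w_0|^2dy\lesssim N$. Then $\int|u_0|^2+G(u_0)\,dx\to0$.
\end{lemma}

\begin{proof}
On $\Omega$ we have
\begin{equation}\label{gam}
\gamma\ge\min\Big\{\rho_0,\log_+\frac{|Y|}{2R}\Big\}\qquad\text{and}\qquad\gamma\ge\log\frac{|y|}{2RN}.
\end{equation}
Use the first bound on the disc $\{|y|\le Ne^{\rho_0}\}$, whose area in $Y$ is $\pi e^{3\rho_0}$, and the second outside it. This gives
\begin{equation}\label{int3}
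\int_\Omega e^{-3\gamma}\,dY\lesssim1.
\end{equation}
Every $Y$-derivative of $\gamma$ of positive order is bounded in $W$, since the differentiated integrands are $O_W(e^{-\rho})$. Also $\Gamma\le e^{-2\gamma}$. It follows that $\Gamma-e^{-2L}$ and $\gamma\Gamma-Le^{-2L}$, together with their $Y$-derivatives, are $O(e^{-3\gamma/2}1_\Omega)$. By \eqref{int3}, both functions are bounded in $H^4_Y$. Since $\Delta_y=N^{-2}\partial_{Y_1}^2+B^{-2}\partial_{Y_2}^2$ and $\|\chi\|_W\le\|\theta\|_W$, the bounds in $W$ follow.

The second integral in $L\chi$ is radial in $y$. Its gradient is at most $1/|y|$ and is supported in $\{RN\le|y|\le2RNe^L\}$. Its Dirichlet integral is thus at most $2\pi(L+1)$. The same argument in $Y$ bounds the Dirichlet integral of the first term by $2\pi(\rho_0+1)N/B=o(L)$. As $2\pi A^2/L=4\pi$, the gradient bound follows.

For the last claim, note that $|u_0|^2=A^2\chi^2+O(1)$. Where $\chi\ge\frac12$ we have $\Gamma\le e^{-3\gamma}$, so by \eqref{int3},
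\[\int_{\{\chi\ge1/2\}}e^{|u_0|^2}dx\lesssim\ell^2e^{A^2}NB\lesssim A^{-1/4}.\]
Next put $R_0=2RN\ell e^L\sim A^{1/4}$. By \eqref{gam}, $L\chi\le\log_+(R_0/|x|)$. Where $\chi<\frac12$ we have $A^2\chi^2\le L\chi$, and so
\[
\int_{\{\chi<1/2\}}|u_0|^2e^{|u_0|^2}dx
\lesssim\frac1{A^2}\int_{|x|\le R_0}\frac{R_0}{|x|}\log^2\frac{R_0}{|x|}\,dx+\ell^2e^{A^2/4}N\lesssim A^{-3/2}.\qedhere
\]
\end{proof}

Write $u=A\chi+w/(2A)$. Then \eqref{NLS} becomes
\[
iw_s+\Delta_yw=4\Delta_y\gamma+\Big(\chi+\frac w{2A^2}\Big)\Big(\Gamma e^{\chi\Re w+|w|^2/(4A^2)}-e^{-A^2}\Big).
\]
By Lemma \ref{plateau}, $\Gamma(1-\chi)=O_W(A^{-2})$. Hence, for $w$ in any bounded subset of $W$,
\begin{equation}\label{model}
iw_s+\Delta_yw=\Gamma e^{\Re w}+O_W(A^{-1}).
\end{equation}

\subsection{The Waveguide}
Define
\[
U_*(y_2)=\log\big(1-\tfrac14\sech^2(y_2/4)\big),\qquad
\psi(s,y)=e^{-7is/16}\,\frac{e^{-y_1^2/(1+4is)}}{\sqrt{1+4is}}\,\sech(y_2/4).
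\]
The function $\sech(y_2/4)$ is an eigenfunction of $-\partial_{y_2}^2+\frac12e^{U_*}$ with eigenvalue $\frac7{16}$. Therefore
\begin{equation}\label{guided}
i\psi_s+\Delta\psi=\tfrac12e^{U_*}\psi.
\end{equation}
This solution disperses in one direction only. For admissible $(q,r)$ with $q<\infty$ we have $\|\psi(s)\|_r^q\ge c_q(1+s)^{-1}$, and so
\begin{equation}\label{logT}
\|\psi\|_{L^q_sL^r_y([0,T]\times\R^2)}^q\ge c_q\log T,
\end{equation}
where $c_q>0$ depends only on $q$. For a function $f(s,y)$, write
\[f^\sharp(s,y)=e^{i(Ny_1-N^2s)}f(s,y_1-2Ns,y_2).\]
Our wave packet is $P=\psi^\sharp$, which also solves \eqref{guided}.

The profile $U_*$ does not persist under \eqref{model}. However, it only needs to be present at each point when the packet passes by. To arrange this we use the one dimensional equation
\begin{equation}\label{oneD}
iU_s+\partial_{y_2}^2U=e^{\Re U}-1.
\end{equation}

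\begin{lemma}\label{flow}
Equation \eqref{oneD} defines a global flow on Schwartz functions, depending smoothly on the time and the data.
\end{lemma}

\begin{proof}
For $k\ge1$, the nonlinearity is real analytic on the algebra of functions $f$ with $y_2^a\partial^bf\in L^2(\R)$ for all $a+b\le k$. The contraction argument gives a local flow with smooth dependence. By the usual product estimates, it continues as long as $\|U\|_\infty$ stays bounded. With $a=\Re U$, the energy
\[\int|\partial_{y_2}U|^2+2(e^a-1-a)\,dy_2\]
is conserved. It controls $\|a_+\|_{H^1}$, and hence $\sup a$. Thus $|e^a-1|\le C|U|$, so $\|U\|_{L^2}$ grows at most exponentially. Therefore $U$ is bounded in $H^1(\R)\subset L^\infty(\R)$ on bounded time intervals.
\end{proof}

Fix $\varphi\in C_c^\infty((-1,2T+1))$ with $\varphi=1$ on $[0,2T]$. For $\zeta\in\R$, let $U(s,y_2;\zeta)$ solve \eqref{oneD} with
\[U(\zeta/2,\cdot\,;\zeta)=\varphi(\zeta)U_*.\]
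Put $U_A(s,y)=U(s,y_2;y_1/N)$. In the variables $(Y_1,y_2)$ this is a Schwartz function that does not depend on $A$. Hence $U_A=O_W(1)$ and $\partial_{y_1}^2U_A=O_W(N^{-2})$. Our approximate solution to \eqref{model} is
\[\tilde w=-is\Gamma+U_A+\delta P.\]

\begin{proposition}\label{approx}
For large $A$, the $H^2_x$ solution to \eqref{NLS} with Schwartz data $u_0=A\chi+\tilde w(0)/(2A)$ exists for $0\le t\le\ell^2T$, and $w=\tilde w+o_W(\delta)$.
\end{proposition}

\begin{proof}
Let $Q=\Gamma e^{\Re U_A}$. The product $(\Gamma-1)(e^{\Re U_A}-1)$ vanishes for $|y_2|\le B$. By the decay of $U$, its $H^2$ norm in $(Y_1,y_2)$ is $O(B^{-2})$. Therefore
\[Q=\Gamma+e^{\Re U_A}-1+O_W(A^{-1}).\]
Using Lemma \ref{plateau}, \eqref{guided} and \eqref{oneD}, we find
\begin{align*}
(i\partial_s+\Delta)\tilde w&=Q+\tfrac\delta2e^{U_*}P+O_W(A^{-1}),\\
\Gamma e^{\Re\tilde w}&=Q+\tfrac\delta2Q(P+\bar P)+O_W(\delta^2).
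\end{align*}
For $s\in[0,T]$ we have $U(s,\cdot\,;2s)=U_*$. Hence $Q(s,y_1+2Ns,y_2)$ is bounded in $C^2_y$ and converges to $e^{U_*(y_2)}$ in $C^2_{\rm loc}$, uniformly in $s$. After multiplication by $\psi$ or $\bar\psi$, the convergence holds in $H^2$. Thus $(Q-e^{U_*})(P+\bar P)=o_W(1)$. Since $A^{-1}+\delta^2=o(\delta)$,
\begin{equation}\label{resid}
(i\partial_s+\Delta)\tilde w=\Gamma e^{\Re\tilde w}-\tfrac\delta2e^{U_*}\bar P+o_W(\delta).
\end{equation}

The term with $\bar P$ is nonresonant. To see this, write $e^{U_*}\bar\psi(s,y)=\int e^{iy\cdot k}b(s,k)\,dk$, where $b$ is smooth in $s$ with values in the Schwartz space. Then
\[
\sup_{s\le T}\Big\|\int_0^se^{-is'\Delta}(e^{U_*}\bar P)(s')\,ds'\Big\|_W
\le\int\sup_{s\le T}\Big|\int_0^se^{is'(2N^2-4Nk_1+|k|^2)}b(s',k)\,ds'\Big|\,dk.
\]
The right side tends to $0$, by integration by parts in $s'$ for each fixed $k$ and dominated convergence.

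Now subtract \eqref{resid} from \eqref{model}. As long as $u$ exists and $\|w-\tilde w\|_W\le1$,
\[\|(w-\tilde w)(s)\|_W\le o(\delta)+C\int_0^s\|(w-\tilde w)(s')\|_W\,ds'.\]
Gronwall's inequality gives $\|w-\tilde w\|_W=o(\delta)$. An $H^2_x$ solution continues as long as it stays bounded, so a continuity argument extends this to $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $u$ be the solution from Proposition \ref{approx}. Lemma \ref{plateau} applies with $w_0=\tilde w(0)$, so the mass and the potential energy tend to $0$ as $A\to\infty$. Furthermore,
\[
\frac{\|\nabla U_A(0)\|_2}{2A}\lesssim\frac{\sqrt N}A\to0,\qquad
\frac{\delta\|\nabla P(0)\|_2}{2A}\to\frac\ep2\|\psi(0)\|_2.
\]
Since $\|\psi(0)\|_2^2=8\sqrt{\pi/2}<4\pi$, we get $\limsup H(u)\le(1+\ep/2)^2<1+2\ep$.

For the lower bound, take $\Phi\in C_c^\infty((0,T)\times\R^2)$. For large $A$ we have $\chi=\Gamma=1$ near the support of $\Phi^\sharp$. There,
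\[2A\,\partial_{y_1}u=\partial_{y_1}U_A+\delta\,\partial_{y_1}P+\partial_{y_1}(w-\tilde w).\]
Pair this identity with $\Phi^\sharp$. The first term gives $O(1/N)$. After an integration by parts, the last gives $o(\delta N)=o(A)$. Since $\delta N=\ep A$,
\[\iint\partial_{y_1}u\,\overline{\Phi^\sharp}\,dy\,ds\longrightarrow\frac{i\ep}2\iint\psi\,\overline\Phi\,dy\,ds.\]
The functions $\Phi$ and $\Phi^\sharp$ have the same mixed Lebesgue norms. By duality and \eqref{logT},
\begin{equation}\label{final}
\liminf_{A\to\infty}\|\nabla u\|_{L^q_tL^r_x([0,\ell^2T]\times\R^2)}\ge\frac\ep2(c_q\log T)^{1/q}.
\end{equation}

Given $n\ge5$, take $\ep=1/n$ and let $(n,r_n)$ be admissible. By \eqref{final}, we can choose $T$ and then $A$ so that the resulting solution $u_n$ and the time $t_n=\ell^2T$ satisfy
\[
t_n+\|u_n(0)\|_2^2\le\tfrac1n,\qquad H(u_n)\le1+\tfrac2n,\qquad
\|\nabla u_n\|_{L^n_tL^{r_n}_x([0,t_n]\times\R^2)}\ge n.
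\]
Energy conservation gives $\|\nabla u_n\|_{L^\infty_tL^2_x}\le5\le n$. By interpolation, $\|\nabla u_n\|_{L^q_tL^r_x}\ge n$ for every admissible pair with $q\le n$. Thus all admissible norms with $q<\infty$ diverge. Theorem \ref{main} now forces $H(u_n)>1$ for large $n$, and hence $H(u_n)\to1$. \qed

\end{document}
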